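\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\arccot}{arccot}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmii}{Theorem II}
\newtheorem*{lemi}{Lemma I}
\newtheorem*{cori}{Corollary I}
\newtheorem*{corii}{Corollary II}
\newtheorem*{coriii}{Corollary III}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Perforated screens and the dimension of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

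\begin{abstract}
We construct a compact set in $\R^3$ whose harmonic measure has dimension exactly $2.0001$. This makes Wolff's theorem effective: in every $\R^n$, $n\geq3$, the extremal dimension $d_n$ of harmonic measure is at least $n-1+10^{-4}$. We also show that for every $\alpha\in(n-1,d_n)$ there is an $\alpha$-dimensional set whose harmonic measure gives balls mass $r^\alpha$ up to logarithmic factors at almost every point. Both results come from a lemma that builds such sets from one inequality for a barrier in a box. The explicit bound rests on the entropy of the flux through a circular aperture, which we evaluate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the amount by which the dimension of harmonic measure in $\R^n$ can exceed $n-1$. The upper dimension of a measure is the least Hausdorff dimension of a set carrying it. Let $d_n$ be the supremum of the upper dimensions of harmonic measures of domains in $\R^n$, and put
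\[
w_n=d_n-(n-1),\qquad b_n=n-d_n.
\]
In the plane $w_2=0$, by Makarov \cite{Mak} for simply connected domains and by Jones and Wolff \cite{JW} in general. For $n\geq3$, Bourgain \cite{Bou} proved $b_n>0$, and the snowflakes of Wolff \cite{Wol} and of Lewis, Verchota and Vogel \cite{LVV} show $w_n>0$. Azzam and Mourgoglou \cite{AM} showed that in uniform domains this excess is not realized by a Hausdorff measure: if $\alpha>n-1$, harmonic measure cannot have positive and finite upper $\alpha$-density on a set of non-degenerate points of positive measure.

The upper bounds for $w_n$ are now explicit. After the first numerical estimates in \cite{BG,ABG}, Colbrook and Sadeghi \cite{CS} proved $w_3<4/49$ and $w_n<e^{-2}$. Badger and Jain \cite{BJ} independently proved $\sup_n w_n<e^{-2}$. To our knowledge there has been no numerical lower bound. Wolff's argument is perturbative and supplies no number, although simulations on a Koch surface suggest a dimension of $2.007\pm0.002$ \cite{GLFS}. Albert, Badger and Genschaw ask for any explicit upper bound on $b_3$ that is less than $1$, and for a domain in $\R^3$ whose harmonic measure has an exactly known dimension greater than $2$ \cite[Challenges 2 and 4]{ABG}. We answer both questions.

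\begin{definition}
For a compact set $K\subseteq\R^n$, let $\omega_K$ be the harmonic measure on $K$ of the unbounded component of $\R^n\setminus K$, with a fixed pole. We call $K$ \emph{$\alpha$-balanced} if $\omega_K\neq0$ and there is a constant $C$ such that
\begin{enumerate}
\item for $0<r<1$, $K$ is covered by at most $Cr^{-\alpha}$ balls of radius $r$;
\item for $\omega_K$-almost every $X$ and all sufficiently small $r$,
\begin{equation}\label{e:balanced}
r^\alpha\Big(\log\frac1r\Big)^{-C}\leq\omega_K(B(X,r))\leq r^\alpha\Big(\log\frac1r\Big)^{C}.
\end{equation}
\end{enumerate}
\end{definition}

An $\alpha$-balanced set has Hausdorff and Minkowski dimension $\alpha$, and its harmonic measure has pointwise dimension $\alpha$ almost everywhere. One consequence of our results is the following.

\begin{cori}
There is a $2.0001$-balanced set $K\subseteq\R^3$. In particular, $K$ and $\omega_K$ both have dimension exactly $2.0001$.
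\end{cori}

The main result is the lower bound itself.

\begin{thmi}
There is an explicit compact set $K\subseteq\R^3$ such that $\omega_K\neq0$ and $\omega_K$ vanishes on every set of Hausdorff dimension less than $2.0001$. Consequently $w_n\geq10^{-4}$ for all $n\geq3$.
\end{thmi}

The set is obtained by repeatedly placing square plates with round holes in front of the plates already present. The second assertion follows from the first because products with $\R$ give $w_{n+1}\geq w_n$ \cite[\S1.1]{ABG}. Together with \cite{CS}, this confines Bourgain's constant from both sides.

\begin{corii}
We have $2.0001\leq d_3<102/49$, and $1-e^{-2}<b_n\leq0.9999$ for all $n\geq3$.
\end{corii}

The same construction covers the whole open range of exponents, whatever the value of $d_n$.

\begin{thmii}
Let $n\geq3$ and $n-1<\alpha<d_n$. Then there is an $\alpha$-balanced set in $\R^n$.
\end{thmii}

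No such set exists for $\alpha>d_n$. Theorem II should be compared with the theorem of \cite{AM} and with Azzam's theorem \cite{Azz} that harmonic measure has dimension less than $\alpha$ on Ahlfors $\alpha$-regular boundaries when $\alpha>n-1$. On general compact sets, the dimension need not drop, and the densities can stay within logarithmic factors of a constant. Below $n-1$ the situation is different, since even Ahlfors regular sets may have no dimension drop \cite{DJJ}.

To state the lemma behind both theorems we need some terminology. A \emph{tile} is a closed $(n-1)$-dimensional cube $Q$ with edges parallel to the axes, whose side $\ell(Q)$ is a power of $2$. We write $aQ$ for its concentric dilate and $z_Q$ for the signed distance to its hyperplane. Its \emph{body} $\widehat Q$ consists of the points that project into $Q$ and have $|z_Q|\leq\ell(Q)/4$. Its \emph{box} $Q^*$ consists of the points that project into $3Q$ and have $|z_Q|\leq\ell(Q)$. We put $Q^*_\pm=Q^*\cap\{\pm z_Q\geq0\}$. A \emph{plate} is the closure of a bounded Lipschitz domain in a hyperplane, and its \emph{edge} is its relative boundary. Let $\cU$ be the class of continuous nonnegative subharmonic functions on $\R^n$.

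\begin{definition}\label{d:screen}
Let $Q=[0,1]^{n-1}\times\{0\}$ and $z=z_Q$. A finite union $S$ of plates is a \emph{screen with exponent $\beta\in(0,1)$} if there are a partition $\cF$ of $Q$ into equal tiles, a family $\cS$ of tiles, numbers $m_0(R)$, $m_\pm(R)$, and $q\in(0,1/4]$ with the following properties.
\begin{enumerate}[(S1)]
\item The tiles of $\cF\cup\cS$ have side at most $1/2$. Their bodies lie in $\widehat Q$ and have disjoint interiors, and the bodies of the tiles of $\cS$ lie in $\{z>0\}$. If $\Gamma$ is the union of the edges of the plates, then $\cS$ covers $S\setminus\Gamma$, and for some $C$ every $R\in\cS$ satisfies $4R\subseteq S$ and $\dist(R,\Gamma)\leq C\ell(R)$.
\item If $u\in\cU$, $u\leq z$ on $Q_+^*$ and $u=0$ on $S$, then
\[
u\leq m_0(R)z\ \text{ on }R_+^*\quad(R\in\cF),\qquad
u\leq m_\pm(R)|z_R|\ \text{ on }R_\pm^*\quad(R\in\cS).
\]
\item With $p=1+q$,
\[
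\sum_{R\in\cF}m_0(R)^p\ell(R)^{n-1-q\beta}
+\sum_{R\in\cS}\big(m_+(R)^p+m_-(R)^p\big)\ell(R)^{n-1-q\beta}<1.
\]
\end{enumerate}
\end{definition}

\begin{lemi}
Let $n\geq3$, and suppose $\R^n$ contains a screen with exponent $\beta$. Then $\R^n$ contains an $\alpha$-balanced set for every $\alpha\in(n-1,n-1+\beta]$.
\end{lemi}

We prove Theorem I by exhibiting a screen with exponent $10^{-4}$ in $\R^3$, and Theorem II by showing that screens exist for all exponents below $w_n$. Thus the method loses nothing in principle.

\begin{coriii}
For $n\geq3$, $w_n$ is the supremum of the exponents of screens in $\R^n$.
\end{coriii}

The plan of iterating a modification of a flat boundary that increases the entropy of harmonic measure is Wolff's \cite{Wol}, following Carleson \cite{Car}. Modifying a domain according to a threshold for the density of harmonic measure goes back to \cite{JW}. Our argument differs from Wolff's in two ways. First, we only add obstacles, so the potentials decrease and an upper bound, once obtained, survives every later step. An $L^p$ sum of such bounds replaces the two-sided estimates and the ergodic theorem. Second, our modification is far from a small perturbation. We open a round hole in a thin wall that receives flux on one side only. The resulting flux is known from classical electrostatics, and in Lemma \ref{l:aperture} we find that the entropy rises by more than $0.477$ times the area of the hole. The proof of Theorem I uses only classical potential theory and elementary numerical inequalities. Theorem II also uses an approximation theorem from \cite{CS}.

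Several questions remain. Our bound falls short of the value suggested by \cite{GLFS} and is far from the upper bounds. We do not claim that our domains are uniform or NTA, and it would be good to have a numerical bound in those classes. We also do not know whether $w_n$ is strictly increasing.

\section{Preliminaries}

\subsection{Notation}

We write $a\lesssim b$ for $a\leq Cb$, and points as $X=(x,z)\in\R^{n-1}\times\R$. Logarithms are natural. For the potential theory below see \cite{AG}.

For a compact set $K$, let $u_K$ be $1$ minus the capacitary potential of $K$. It is subharmonic, takes values in $[0,1]$, and decreases as $K$ grows. The measure $\Delta u_K$ is a constant multiple of the capacitary measure. It is also a multiple of the average of the harmonic measures with poles on a large sphere \cite[Chapters 3 and 8]{MP}, so by Harnack's inequality it is comparable to $\omega_K$. If $K$ is a finite union of plates, then $u_K\in\cU$ and $u_K=0$ on $K$, by Wiener's criterion. Edges of plates are polar, so the Laplacian of a locally bounded subharmonic function gives them no mass.

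The \emph{Whitney tiles} of a tile $P$ are its maximal dyadic subcubes $R$ with $\ell(R)\leq\dist(R,\partial P)/10$, where $\partial P$ is the edge of $P$.

\subsection{Subharmonic functions vanishing on a plate}

Let $P\subseteq\{z=0\}$ be an $(n-1)$-dimensional cube. For $x\in P$, each of the $n-1$ coordinate directions gives a distance from $x$ to the nearer of two opposite sides. Let $\delta_1(x)\leq\delta_2(x)$ be the two smallest of these distances.

\begin{lemma}\label{l:plate}
Let $x$ be an interior point of $P$, and let $r$ be at most half the side of $P$. Suppose $u\in\cU$ is at most $M$ on the cylinder $\{(y,z):|y-x|\leq3r,\ |z|\leq r\}$ and vanishes on the part of $P$ in this cylinder. Then
\[
u(x,z)\leq\frac{C_nM|z|}{\sqrt{\min(\delta_1(x),r)\min(\delta_2(x),r)}}\qquad(|z|\leq r),
\]
and one may take $C_3=4/\pi$.
\end{lemma}

\begin{proof}
Let $a=\min(\delta_1(x),r)$ and $b=\min(\delta_2(x),r)$. Moving $x$ a distance $b-a$ away from the nearest side gives the center $c$ of a disc of radius $b$ contained in $P$. Off this disc define $\xi>0$ by
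\[
\frac{|y-c|^2}{1+\xi^2}+\frac{z^2}{\xi^2}=b^2.
\]
The function $v(\xi)=\int_0^\xi(1+s^2)^{-(n-1)/2}ds$ is harmonic off the disc and tends to $0$ on it. The spheroid $\{\xi\leq1\}$ lies in the cylinder, and on it $u\leq Mv(\xi)/v(1)$ by the maximum principle. Since $v(\xi)\leq\xi$ and $v(1)\leq1$, we get $u\leq M\xi/v(1)$ on the whole cylinder. At $(x,z)$ we have $\xi\leq|z|/\sqrt{b^2-|x-c|^2}\leq|z|/\sqrt{ab}$.
\end{proof}

\begin{lemma}\label{l:whitney}
Let $P$ be a tile of side $\varepsilon$ and let $g>0$. There are numbers $m(R)$, indexed by the Whitney tiles of $P$, with the following two properties. If $u\in\cU$ vanishes on $P$ and is at most $g\varepsilon$ within distance $2\varepsilon$ of $P$, then $u\leq m(R)|z_R|$ on $R^*$. For $0<q\leq1/4$ and $0<\beta<1$,
\[
\sum_Rm(R)^{1+q}\ell(R)^{n-1-q\beta}\leq C(n)\,g^{1+q}\varepsilon^{n-1-q\beta}.
\]
\end{lemma}

\begin{proof}
By scaling let $\varepsilon=g=1$. Lemma \ref{l:plate} with $r=1/2$ gives $m(R)\lesssim(\delta_1\delta_2)^{-1/2}$ at every point of $R$, where also $\ell(R)\gtrsim\delta_1$. So the sum is at most a constant times $\int_P\delta_1^{-7/8}\delta_2^{-5/8}dx<\infty$.
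\end{proof}

The next estimates are standard.

\begin{lemma}\label{l:mass}
Let $u\geq0$ be subharmonic on $\R^n$.
\begin{enumerate}
\item We have $\Delta u(B(X,r))\lesssim r^{n-2}\sup_{B(X,2r)}u$.
\item If $u$ vanishes on a compact set $E\subseteq B(X,r)$ with $\Capa E\geq cr^{n-2}$, then $\sup_{B(X,2r)}u\leq C(n,c)\,r^{2-n}\Delta u(B(X,4r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), test $\Delta u$ against a bump function. For (2), write $u=H-G$ in $B(X,4r)$, where $H\geq u$ is harmonic and $G$ is the Green potential of $\Delta u$. On $E$ we have $H=G$. Integrate this against the normalized equilibrium measure of $E$, whose potential is $\lesssim r^{2-n}$. This gives $\inf_EH\lesssim r^{2-n}\Delta u(B(X,4r))$, and Harnack's inequality finishes the proof.
\end{proof}

\subsection{The circular aperture}

In this subsection $n=3$. For bounded $f\geq0$ on $\R^2$, put
\[
Pf(x,z)=\frac1{2\pi}\int\frac{|z|f(y)\,dy}{(|x-y|^2+z^2)^{3/2}},\qquad
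Nf(x)=\frac1{2\pi}\int\frac{f(y)\,dy}{|x-y|^3}.
\]
Thus $Pf$ is the Poisson extension of $f$ to both half-spaces. For $x\notin\supp f$,
\begin{equation}\label{e:PN}
Pf(x,z)\leq|z|Nf(x),\qquad \partial_zPf(x,0+)=Nf(x)\leq\frac{\sup f}{\dist(x,\supp f)}.
\end{equation}

Let $\tau_0(x)=\pi^{-1}(1-|x|^2)_+^{1/2}$. In the spheroidal coordinates $|x|^2=(1+\xi^2)(1-\zeta^2)$, $|z|=\xi\zeta$, separation of variables gives
\[
P\tau_0=\pi^{-1}\zeta(1-\xi\arccot\xi).
\]
Hence $\partial_zP\tau_0(x,0+)=-1/2$ for $|x|<1$, and $z^++P\tau_0$ is harmonic across the unit disc. This is the classical potential of a conducting plane with a round hole \cite[\S3.13]{Jac}. For $|x|>1$, writing $t=|x|^2-1$, we have
\begin{equation}\label{e:phi}
\varphi(x):=N\tau_0(x)=\frac1\pi\Big(\frac1{\sqrt t}-\arctan\frac1{\sqrt t}\Big)\leq\frac1{\pi\sqrt t\,(1+3t)},
\end{equation}
since $\arctan s\geq3s/(3+s^2)$. The flux density is $1+\varphi$ on the upper side of the plane and $\varphi$ on the lower side. Accordingly, put
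\[
F(s)=(1+s)\log(1+s)+s\log s.
\]

\begin{lemma}\label{l:aperture}
We have $\int_{|x|>1}\varphi\,dx=\pi/2$ and
\[
\int_{|x|>1}F(\varphi)\,dx=\pi(1+\log2)-\int_0^\pi\frac{\theta^2\,d\theta}{1-\theta\cot\theta}<-1.5.
\]
\end{lemma}

\begin{proof}
Put $f(\theta)=(\tan\theta-\theta)/\pi$ and $t=\cot^2\theta$. For $0<\theta<\pi/2$ we have $\varphi=f(\theta)$ and $1+\varphi=-f(\pi-\theta)$. Let
\[
k(\theta)=\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta},\qquad\text{so that}\qquad k'(\theta)=\frac{2\pi f(\theta)\cos\theta}{\sin^3\theta}.
\]
Then $\int\varphi\,dx=k(\pi/2)=\pi/2$. The reflection $\theta\mapsto\pi-\theta$ joins the two terms of $F$ into one integral:
\[
\int_{|x|>1}F(\varphi)\,dx=\int_0^\pi k'\log|f|\,d\theta=-\,\mathrm{p.v.}\!\int_0^\pi\frac{kf'}f\,d\theta.
\]
The boundary terms vanish at $0$, vanish at $\pi$ because $\log|f|=O((\pi-\theta)^3)$, and cancel at $\pi/2$. With $b(\theta)=\theta^2/(1-\theta\cot\theta)$, a direct calculation gives
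\[
kf'/f=\theta\tan\theta+b(\theta)-1.
\]
Since $\mathrm{p.v.}\int_0^\pi\theta\tan\theta\,d\theta=\int_0^\pi\log|\cos\theta|\,d\theta=-\pi\log2$, the identity follows.

To estimate the integral, note that $\theta b'=3b-b^2-\theta^2$. Writing $b=3-\sum_{j\geq1}a_j\theta^{2j}$, we get $a_1=1/5$ and $(2j+3)a_j=\sum_{0<i<j}a_ia_{j-i}$ for $j\geq2$. So all $a_j$ are positive, $a_2=1/175$ and $a_3=2/7875$. As $b$ is analytic on $[0,\pi]$, Pringsheim's theorem shows that the series converges at $\pi$, where $b(\pi)=0$. Thus $c_j=a_j\pi^{2j}$ has sum $3$, and
\[
\frac1\pi\int_0^\pi b\geq3-\frac{c_1}3-\frac{c_2}5-\frac{c_3}7-\frac{3-c_1-c_2-c_3}9>2.1707.
\]
Finally, $\pi(2.1707-1-\log2)>1.5$.
\end{proof}

\section{Proof of Lemma I}

Condition (S3) persists when $\beta$ decreases, so we may assume $\alpha=n-1+\beta$. Let $\lambda<1$ be the sum in (S3). In this section, implied constants may depend on $n$, $\alpha$ and the screen.

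We build a tree of tiles. Its roots are the Whitney tiles of $K_0=[0,1]^{n-1}\times\{0\}$. At stage $k\geq1$, let $K_k$ be the union of $K_0$ and the screens placed at earlier stages, and let $u_k=u_{K_k}$. For each tile $Q$ of side $2^{-k}$ in the tree, let $\gamma_\pm(Q)$ be the least constants such that
\[
u_k\leq\gamma_\pm(Q)|z_Q|\quad\text{on }Q_\pm^*,
\]
and put $\gamma(Q)=(\gamma_+(Q)^p+\gamma_-(Q)^p)^{1/p}$. We then treat $Q$ in one of two ways.
\begin{itemize}
\item We \emph{split} $Q$. Its children are its $2^{n-1}$ dyadic subcubes of half the side. This is allowed only if $\gamma(Q)\leq\ell(Q)^\beta$.
\item We \emph{screen} $Q$. We place a rescaled copy of $S$ on one side of $Q$ and its mirror image on the other. The children of $Q$ are the rescaled tiles of $\cF$ and the two copies of the tiles of $\cS$.
\end{itemize}
For now the choice is arbitrary, subject to the restriction on splitting. Let $K$ be the closure of $\bigcup_kK_k$, and let $\mu=\Delta u_K$.

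By (S1), the bodies of the children of $Q$ lie in $\widehat Q$ and have disjoint interiors. Hence distinct tiles of the same side have bodies with disjoint interiors, and each stage involves finitely many tiles. By induction, $4Q\subseteq K_k$ whenever $\ell(Q)=2^{-k}$.

\begin{lemma}\label{l:flux}
For each $k$, $\ \sum_{\ell(Q)=2^{-k}}\gamma(Q)\ell(Q)^{n-1}\lesssim1$.
\end{lemma}

\begin{proof}
Since $u_k$ vanishes on $4Q$, Lemmas \ref{l:plate} and \ref{l:mass}(2) give $\gamma(Q)\ell(Q)^{n-1}\lesssim\Delta u_k(B_Q)$, where $B_Q$ is a ball concentric with $Q$ of radius $C(n)\ell(Q)$. These balls have bounded overlap. The total mass of $\Delta u_k$ is bounded because the sets $K_k$ lie in a fixed ball.
\end{proof}

Put $Y(Q)=\gamma(Q)^p\ell(Q)^{n-1-q\beta}$.

\begin{lemma}\label{l:moment}
For each $k$, $\ Z_k:=\sum_{\ell(Q)\geq2^{-k}}Y(Q)\lesssim k$.
\end{lemma}

\begin{proof}
Suppose $Q$ is screened at stage $j$. For $i>j$, the function $u_i$ is at most $u_j$ and vanishes on the two screens of $Q$. Applying (S2) on each side of $Q$, and then (S3), gives
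\begin{equation}\label{e:contract}
\sum_{R\text{ child of }Q}Y(R)\leq\lambda Y(Q).
\end{equation}
If instead $R$ is a child of a split tile $Q$, then $R^*\subseteq Q^*$, so $\gamma(R)\leq\gamma(Q)\leq(2\ell(R))^\beta$. Hence $Y(R)\lesssim\gamma(R)\ell(R)^{n-1}$, and by Lemma \ref{l:flux} these tiles contribute $\lesssim k$ to $Z_k$. The roots contribute $\lesssim1$ by Lemma \ref{l:whitney}. Therefore $Z_k\leq\lambda Z_k+Ck$, and $Z_k$ is finite.
\end{proof}

\begin{lemma}\label{l:upper}
For any permitted choices, $\omega_K$ satisfies the upper bound in \eqref{e:balanced}.
\end{lemma}

\begin{proof}
Let $K(Q)\subseteq\widehat Q$ be the closure of the union of $Q$ and its descendants. The children of $Q$ accumulate only on the edges of its screens. So $K(Q)$ is the union of the sets $K(R)$ over the children $R$, together with those edges. Likewise, $K$ is the union of the sets $K(R)$ over the roots, together with the edge of $K_0$. There are countably many edges, all of $\mu$-measure zero. Hence for $\mu$-almost every $X$ there is an infinite chain of tiles $Q_1,Q_2,\dots$, each a child of the preceding one, with $X\in K(Q_j)$ for all $j$.

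We have $u_K\leq\gamma(Q)\ell(Q)$ on $Q^*$. By Lemma \ref{l:mass}(1),
\begin{equation}\label{e:ball}
\mu(B(X,\ell(Q)/4))\lesssim\gamma(Q)\ell(Q)^{n-1}\qquad(X\in\widehat Q).
\end{equation}
Covering $\widehat Q$ by such balls gives $\mu(K(Q))\lesssim\gamma(Q)\ell(Q)^{n-1}$.

We discard two kinds of tiles. A tile $Q$ of side $2^{-k}$ is of the first kind if $\gamma(Q)>k^{3/q}\ell(Q)^\beta$. In that case $\gamma(Q)\ell(Q)^{n-1}\leq k^{-3}Y(Q)$. By Lemma \ref{l:moment}, the sum of $\mu(K(Q))$ over such tiles of side $2^{-k}$ is $\lesssim k^{-2}$.

A tile $R$ is of the second kind if its parent $Q$ is screened, $\ell(Q)=2^{-k}$, and $\ell(R)<k^{-2p/q}\ell(Q)$. By (S1), the children of $Q$ of this kind have total area $\lesssim k^{-2p/q}\ell(Q)^{n-1}$. By \eqref{e:contract}, $\sum_R\gamma(R)^p\ell(R)^{n-1}\leq\gamma(Q)^p\ell(Q)^{n-1}$. H\"older's inequality therefore shows that these children satisfy
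\[
\sum_R\gamma(R)\ell(R)^{n-1}\lesssim k^{-2}\gamma(Q)\ell(Q)^{n-1}.
\]
By Lemma \ref{l:flux}, the sum over all $Q$ of side $2^{-k}$ is again $\lesssim k^{-2}$.

By the Borel--Cantelli lemma, the chain of $\mu$-almost every $X$ contains only finitely many discarded tiles. For such $X$ and small $r$, choose $j$ with $\ell(Q_{j+1})<4r\leq\ell(Q_j)=2^{-k}$. Then $k\lesssim\log(1/r)$ and $\ell(Q_j)\leq4k^{2p/q}r$. By \eqref{e:ball},
\[
\mu(B(X,r))\lesssim k^{3/q}\ell(Q_j)^\alpha\lesssim k^{(3+2p\alpha)/q}r^\alpha.
\]
Since $\mu$ is comparable to $\omega_K$, the lemma follows.
\end{proof}

\begin{lemma}
If we split whenever it is allowed, then $K$ is $\alpha$-balanced.
\end{lemma}

\begin{proof}
Every screened tile now has $\ell(Q)^\alpha<\gamma(Q)\ell(Q)^{n-1}$. By Lemma \ref{l:flux}, there are $\lesssim2^{j\alpha}$ screened tiles of side $2^{-j}$. Since $\alpha>n-1$, the number of balls of radius $2^{-k}$ needed to cover $K_k$ is
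\[
\lesssim2^{k(n-1)}+\sum_{j<k}2^{j\alpha}2^{(k-j)(n-1)}\lesssim2^{k\alpha}.
\]
Every later screen lies in the body of a tile of side at most $2^{-k}$ that is contained in $K_k$. So $K$ lies within distance $2^{-k}$ of $K_k$, and it too is covered by $\lesssim2^{k\alpha}$ balls of radius $2^{-k}$.

The balls of this cover with $\omega_K$-measure below $k^{-2}2^{-k\alpha}$ have total measure $\lesssim k^{-2}$. By the Borel--Cantelli lemma, $\omega_K(B(X,2^{1-k}))\geq k^{-2}2^{-k\alpha}$ for almost every $X$ and all large $k$. This is the lower bound in \eqref{e:balanced}, and Lemma \ref{l:upper} is the upper bound.
\end{proof}

This proves Lemma I.

\section{Proof of Theorem I}

Throughout this section
\[
n=3,\qquad\beta=10^{-4},\qquad q=1/500,\qquad p=1+q.
\]
We first study a plane with a periodic array of holes, and then cut a screen out of it.

\subsection{A periodic array of apertures}

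The \emph{holes} are the open unit discs centered at the points of $10\Z^2$. Let $\Pi$ be the plane $\{z=0\}$ with the holes removed. Put
\[
\cC=[-5,5]^2,\qquad W=\{x\in\cC:|x|>1\},\qquad A=1/0.996<1.0041.
\]

\begin{lemma}\label{l:periodic}
There is a continuous $10\Z^2$-periodic function $\tau$, vanishing off the holes, such that $0\leq\tau\leq A/\pi$ and $z^++P\tau$ is harmonic off $\Pi$. The function $\Phi=N\tau$ satisfies
\begin{equation}\label{e:Phi}
\varphi\leq\Phi\leq A(\varphi+0.002)\ \text{ on }W,\qquad\int_W\Phi=\frac\pi2,\qquad\int_W\Phi^{3/2}\leq1.7.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(x)=\sum\varphi(x-a)$, summed over $a\in10\Z^2\setminus\{0\}$. We claim that $\psi\leq0.002$ on $\cC$. The function
\[
|x|^3\varphi(x)=\frac{|x|^3}\pi\Big(\frac1{\sqrt{|x|^2-1}}-\arcsin\frac1{|x|}\Big)
\]
is a power series in $1/|x|$ with nonnegative coefficients, and it equals $0.11006\ldots$ at $|x|=5$. Hence
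\begin{equation}\label{e:tail}
\varphi(x)\leq\frac1{9|x|^3}\qquad(|x|\geq5).
\end{equation}
After scaling by $5$, it suffices to show that $\sum|x-a|^{-3}\leq9/4$ on $[-1,1]^2$, where now $a\in2\Z^2\setminus\{0\}$. This sum is subharmonic and symmetric, so we may take $x=(1,y)$ with $0\leq y\leq1$.

With $k(s)=(1+s^2)^{-3/2}$, the points $(2,0)$, $(0,\pm2)$, $(2,\pm2)$ contribute $k(y)+2(k(2-y)+k(2+y))$. The first term decreases in $y$, and the second increases by convexity. Treating $y\leq1/2$ and $y\geq1/2$ separately bounds this contribution by $1.49$. The other points with first coordinate $0$ or $2$ contribute at most $2\sum_{j\geq3}j^{-3}<0.16$. A column at horizontal distance $j$ from $x$ contributes at most $j^{-3}+j^{-2}$, by comparison with an integral. There are two columns for each $j=3,5,\dots$, and together they give less than $0.58$. The total is less than $2.23$, which proves the claim.

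Let $\tau^*=\sum_{a\in10\Z^2}\tau_0(\cdot-a)$. Across the hole centered at $0$, the $z$-derivative of $z^++cP\tau^*$ jumps by $1-c(1-2\psi)$. So this function is subharmonic off $\Pi$ for $c=1$ and superharmonic off $\Pi$ for $c=A$. In both cases it is continuous and vanishes on $\Pi$. Let $U$ be the supremum of the subharmonic functions on $\R^3\setminus\Pi$ that lie below $z^++AP\tau^*$. By Perron's method, $U$ is harmonic off $\Pi$, periodic, and lies between these two functions. Since $U-z^+$ is bounded, it equals $P\tau$ with $\tau=U(\cdot,0)$. We have $\tau^*\leq\tau\leq A\tau^*$, which gives the pointwise bounds on $\Phi$.

The function $U$ is subharmonic on $\R^3$, and $\Delta U=(1+2\Phi)\,dx$ on $\Pi$. The mean of $U$ over a horizontal period cell is $z^+$ plus a constant, so $\Delta U$ has mass $100$ per cell. As $|W|=100-\pi$, we obtain $\int_W\Phi=\pi/2$. Finally, by \eqref{e:phi},
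\[
\int_{|x|>1}\varphi^{3/2}\leq\pi^{-1/2}3^{-1/4}\,\frac{\Gamma(1/4)\Gamma(5/4)}{\Gamma(3/2)}<1.59,
\]
and $A^{3/2}(1.59^{2/3}+0.002\cdot100^{2/3})^{3/2}<1.7$.
\end{proof}

\begin{lemma}\label{l:entropy}
We have $\int_WF(\Phi)\leq-0.61$.
\end{lemma}

\begin{proof}
Let $\chi=\Phi-\varphi$. By \eqref{e:Phi} and Lemma \ref{l:aperture},
\[
0\leq\chi\leq0.0041\varphi+0.00201,\qquad\int_W\chi=\int_{\R^2\setminus\cC}\varphi.
\]
Since $F'(s)=2+\log s+\log(1+s)$ is concave, $F(\Phi)-F(\varphi)\leq\chi F'(\varphi+\chi/2)$. By \eqref{e:phi}, $\varphi\leq t^{-3/2}/(3\pi)$, where $t=|x|^2-1$. Therefore
\[
\varphi+\chi/2\leq s_0\max\big(1,(15/t)^{3/2}\big),\qquad s_0=0.00284.
\]
Outside $\cC$ we use $F(s)\geq s+s\log s$. With Lemma \ref{l:aperture}, these facts give
\begin{equation}\label{e:three}
\int_WF(\Phi)\leq-1.5+\int_{\R^2\setminus\cC}\varphi\log\frac{es_0}\varphi+\frac32\int_W\chi\log^+\frac{15}t+\int_W\chi\log(1+\Phi).
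\end{equation}

The function $s\log(es_0/s)$ increases on $(0,s_0]$. So in the first integral we may replace $\varphi$ by its majorant \eqref{e:tail}. In polar coordinates the result is
\[
\frac8{45}\int_0^{\pi/4}\big(4+\log(1125s_0)+3\log\sec\theta\big)\cos\theta\,d\theta<0.687.
\]
Here $\int_0^{\pi/4}\cos\theta\log\sec\theta\,d\theta=2^{-1/2}(1+\frac12\log2)-\log(1+\sqrt2)<0.0708$.

For the second integral, use \eqref{e:phi} and $\log^+(15/t)=\log45-\log(3t)+\log^+(t/15)$. The term $\log(3t)$ integrates to zero against $dt/(\sqrt t(1+3t))$, by the symmetry $3t\mapsto1/(3t)$. Thus
\[
\int_{|x|>1}\varphi\log^+\frac{15}t\,dx\leq\frac\pi{\sqrt3}\log45+\frac4{3\sqrt{15}}<7.25.
\]
The second integral in \eqref{e:three}, with its factor $3/2$, is therefore at most
\[
\tfrac32(0.0041\cdot7.25+0.00201\cdot15\pi)<0.187.
\]
The third is at most $0.0041\int_W\Phi^{3/2}+0.00201\int_W\Phi<0.011$. The right side of \eqref{e:three} is thus less than $-1.5+0.687+0.187+0.011<-0.61$.
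\end{proof}

\begin{lemma}\label{l:cell}
With $\rho(x)=\min(1,|x|-1)$,
\[
\int_W\big((1+\Phi)^p+\Phi^p\big)\rho^{-q\beta}\leq100-0.566\,q,\qquad\int_W\Phi^p\rho^{-q\beta}\leq\frac\pi2.
\]
\end{lemma}

\begin{proof}
By Taylor's formula in $q$,
\[
s^p\leq s+qs\log s+\tfrac12q^2H(s),\qquad H(s)=s\max(1,s^q)\log^2s.
\]
For $s\leq1$ we have $H(s)\leq8s+8e^{-4}$. Indeed, this is the tangent line at $e^{-4}$, $H$ is concave on $(0,1/e)$, and $H(s)\leq s$ on $[1/e,1]$. For $s\geq1$, maximizing $s^{q-1/2}\log^2s$ gives $H(s)\leq2.2s^{3/2}$. Also $H(1+s)\leq3.1s^{3/2}$ for all $s>0$. For $s\leq9$ this follows from $(1+s)\log^2(1+s)\leq s^2$, and for $s\geq9$ from the preceding bound. By \eqref{e:Phi},
\[
\int_W\big(H(1+\Phi)+H(\Phi)\big)\leq4\pi+8e^{-4}(100-\pi)+5.3\cdot1.7<36.
\]
Since $\int_W(1+2\Phi)=100$, Lemma \ref{l:entropy} gives
\[
\int_W\big((1+\Phi)^p+\Phi^p\big)\leq100-0.61q+0.036q.
\]
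Where $\rho<1$ we have $t\geq2\rho$, so $1+2\Phi\leq1.5\rho^{-1/2}$. Moreover $\rho^{-q\beta}-1\leq q\beta\rho^{-q\beta}\log(1/\rho)$. Inserting the weight therefore adds at most
\[
4\pi(1.5)^pq\beta\int_0^1\rho^{-0.502}\log\frac1\rho\,d\rho<80q\beta=0.008q.
\]
This proves the first inequality. The second follows from it, because the term $(1+\Phi)^p$ alone contributes at least $\int_W(1+\Phi)=100-\pi/2$.
\end{proof}

\subsection{The screen}

We keep the radius of the holes as the unit of length, and set
\[
h=10^6,\qquad T=10^{13},\qquad L=10^{16},\qquad\eta=10^{-6}.
\]
Let $Q=[-L/2,L/2]^2$. The unit tile of Definition \ref{d:screen} is represented by the \emph{floor} $Q\times\{-h\}$. Let $Q_0$ be the union of the cells $a+\cC$, $a\in10\Z^2$, at distance at least $T$ from $\R^2\setminus Q$. It is a square, and $|Q_0|\geq0.995L^2$. The screen $S\subseteq\{z=0\}$ is $Q$ with the holes in $Q_0$ removed. Write $\delta_1\leq\delta_2$ for the distances to the sides of $Q$, as in Lemma \ref{l:plate}.

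Put $\rho(x)=\min(1,\dist(x,\R^2\setminus S))$, which agrees with Lemma \ref{l:cell} on each cell of $Q_0$. Let $\cS$ consist of the maximal dyadic subsquares $R$ of $Q$ with $\ell(R)\leq\eta\min_R\rho$. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{e:size}
0.49\,\eta\rho(x)\leq\ell(R)\leq\eta\rho(x)\qquad(x\in R).
\end{equation}
Let $\cF$ be the dyadic partition of the floor into squares of side in $(\eta/2,\eta]$. With $\rho=1$ on the floor, these squares also satisfy \eqref{e:size}. After division of all lengths by $L$, (S1) holds.

Let $m_0(R)$ and $m_\pm(R)$ be the least numbers for which (S2) holds. We regard them as one function $m$ on the disjoint union of three faces: the floor, and the upper and lower sides of $S$. To estimate $m$, fix $u\in\cU$ with
\[
u\leq z+h\ \text{ on }3Q\times[-h,L-h],\qquad u=0\ \text{ on }S.
\]

\begin{lemma}\label{l:barrier}
Let $\tau_1=\tau\one_{Q_0}$ and $\varepsilon=4h/T$. In the interior of $Q\times[-h,L-h]$,
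\[
u\leq V:=z^++(1+\varepsilon)P\tau_1+2hP\one_{\R^2\setminus Q}.
\]
\end{lemma}

\begin{proof}
The function $V$ is harmonic for $z\neq0$. In a hole of $S$,
\[
\partial_zP\tau_1(x,0+)=-\tfrac12-N(\tau-\tau_1)(x)\leq-\tfrac12,\qquad N\one_{\R^2\setminus Q}(x)\leq1/T.
\]
So $\partial_zV$ jumps across the hole by at most $1-(1+\varepsilon)+4h/T=0$. Hence $V$ is superharmonic in the open box with $S$ removed.

On $S$ and on the floor, $u=0\leq V$. On the lateral sides, for $z\neq0$, we have $P\one_{\R^2\setminus Q}\geq1/2$, because the complement of $Q$ contains a half-plane whose boundary passes through $x$. The same bound holds on the top, where $P\one_Q\leq L^2/(2\pi(L-h)^2)$. On these parts of the boundary, then, $V\geq z^++h\geq u$. The maximum principle applies.
\end{proof}

\begin{lemma}\label{l:m}
Define functions on $S$ by
\[
M_-=\Phi\one_{Q_0},\qquad M_+=\one_{\{\delta_1>h\}}+\Phi\one_{Q_0},
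\]
and
\[
E=\begin{cases}
\dfrac{3h}{\delta_1}+\dfrac{\one_{Q\setminus Q_0}}{4+\dist(x,Q_0)}&\text{if }\delta_1>h,\\[2ex]
\dfrac{3h}{\sqrt{\delta_1\min(\delta_2,h)}}&\text{if }\delta_1\leq h.
\end{cases}
\]
Then $m_\pm\leq M_\pm+10^{-5}M_-+E$ on $S$. On the floor, $m_0\leq1/(3h)+2\sum_{j=1}^4e^{-s_j/h}$, where $s_1,\dots,s_4$ are the distances to the four sides of $Q$.
\end{lemma}

\begin{proof}
Let $x\in R\in\cS$ and $y\in3R$. By \eqref{e:size}, $|x-y|\leq3\eta\rho(x)$. Hence
\[
N\tau_1(y)\leq(1-3\eta)^{-3}N\tau_1(x),\qquad\delta_i(y)\geq(1-3\eta)\delta_i(x).
\]
Note that $(1+\varepsilon)(1-3\eta)^{-3}<1+10^{-5}$. By Lemma \ref{l:barrier} and \eqref{e:PN}, for $|z|\leq1$,
\[
u(y,z)\leq z^++|z|\big((1+10^{-5})N\tau_1(x)+3h/\delta_1(x)\big).
\]
On $Q_0$ we have $N\tau_1\leq\Phi$. Off $Q_0$, \eqref{e:PN} gives $N\tau_1(x)\leq(A/\pi)/(4+\dist(x,Q_0))$. This proves the bound when $\delta_1(x)>h$. When $\delta_1(x)\leq h$, there are no holes within distance $3h$ of $y$, and we use Lemma \ref{l:plate} with $r=h$ and $M=2h$ instead.

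By Lemma \ref{l:barrier}, $u\leq(1+\varepsilon)A/\pi<1/3$ on $Q\times\{0\}$. So $u$ is dominated on the boundary of $Q\times[-h,0]$, and hence inside, by the harmonic function
\[
\frac{z+h}{3h}+h\sin\frac{\pi(z+h)}{2h}\sum_{j=1}^4e^{-\pi s_j/(2h)}.
\]
It follows that
\[
u\leq(z+h)\Big(\frac1{3h}+\frac\pi2\sum_je^{-\pi s_j/(2h)}\Big)\qquad(-h\leq z\leq0).
\]
If we extend the $s_j$ as signed distances, this also holds over $3Q\setminus Q$, where the bracket exceeds $1$. The $s_j$ vary by at most $3\eta$ over $3R$ for $R\in\cF$, and the bound for $m_0$ follows.
\end{proof}

\begin{lemma}
The set $S$, rescaled, is a screen with exponent $10^{-4}$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $L^p$ norm on the three faces with respect to $L^{-2}\rho^{-q\beta}dx$. By \eqref{e:size}, the sum in (S3) is at most
\begin{equation}\label{e:cost}
\Big(\frac L{0.49\eta}\Big)^{q\beta}\|m\|^p\leq e^{0.00514q}\|m\|^p.
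\end{equation}
Let $M$ equal $M_\pm$ on the two sides of $S$ and $0$ on the floor. On $\{\delta_1>h\}\setminus Q_0$ we have $\rho=1$. Applying Lemma \ref{l:cell} on each cell of $Q_0$ gives
\[
\|M\|^p\leq1-0.995\cdot0.00566q\leq1-0.0056q.
\]
Three error terms remain from Lemma \ref{l:m}.

First, by Lemma \ref{l:cell}, the term $10^{-5}M_-$ on the two sides of $S$ has norm at most $10^{-5}(\pi/100)^{1/p}<3.2\cdot10^{-7}$.

Second, the floor term has norm at most $1/(3h)+8(h/L)^{1/p}<3.4\cdot10^{-7}$.

Third, consider $E$. On $\{\delta_1>h\}$ we have $E\leq3.25$ and
\[
\int E\leq12hL\log\frac L{2h}+4L\log L<269hL.
\]
On $\{\delta_1\leq h\}$, direct integration gives $\int E^{1.003}<25hL$. Hence $L^{-2}\int E^{1.003}<6\cdot10^{-8}$, where the integral runs over both sides of $S$. Over the same faces, $L^{-2}\int\rho^{-1/2}\leq4$. We apply H\"older's inequality with $1/p=1/1.003+1/r$. Here $r>1000$ and $q\beta r/p<1/2$, so
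\[
\|E\|\leq4^{1/1000}(6\cdot10^{-8})^{1/1.003}<0.7\cdot10^{-7}.
\]

By Minkowski's inequality, $\|m\|\leq\|M\|+7.3\cdot10^{-7}$. The right side is less than $1$, so
\[
\|m\|^p\leq\|M\|^p+7.3\cdot10^{-7}p\leq1-0.0056q+0.0004q\leq e^{-0.0052q}.
\]
Together with \eqref{e:cost}, this proves (S3).
\end{proof}

Corollary I now follows from Lemma I. For Theorem I, run the construction of Section 3 with this screen and screen every tile. The resulting set $K$ is specified by the geometry alone. By Lemma \ref{l:upper}, $\omega_K(B(X,r))\leq r^{2.0001}(\log\frac1r)^C$ for almost every $X$ and all small $r$. Hence $\omega_K$ vanishes on every set of dimension less than $2.0001$.

\section{Proof of Theorem II}

Let $\beta=\alpha-(n-1)$, which lies in $(0,1)$. By Lemma I it suffices to find a screen with exponent $\beta$. We use the following consequence of \cite[Theorem 1.3]{CS}: for every $\alpha<d_n$ there is a nonpolar self-similar set $E$, generated by finitely many homotheties with disjoint images, whose equilibrium measure has a constant pointwise dimension $s>\alpha$ almost everywhere.

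Let $Q$ be the unit tile. By scaling, we may place $E$ in the interior of $\widehat Q\cap\{z>0\}$. Put $\nu=\Delta u_E$. Self-similarity gives $\Capa(E\cap B(X,r))\gtrsim r^{n-2}$ for $X\in E$ and small $r$. So $u_E$ vanishes on $E$, and Lemma \ref{l:mass}(2) applies to it. Constants below may depend on $n$ and $E$.

Suppose $u\in\cU$, $u\leq z$ on $Q_+^*$, and $u=0$ on $E$. The maximum principle in $Q_+^*\setminus E$ gives two bounds. First, $u\lesssim u_E$, because $u_E$ is bounded below on $\partial Q_+^*$. Second, $u\leq z-H$, where $H$ is harmonic off $E$ with boundary values $\min_Ez$ on $E$ and $0$ on $\partial Q_+^*$. Since $E$ is nonpolar, Hopf's lemma gives $c\in(0,1)$ such that $H\geq cz$ on $2Q\times[0,c]$. Fix a dyadic partition $\cF$ of $Q$ into tiles of side $\ell_0$. Take $\ell_0$ so small that their upper half-boxes lie in $2Q\times[0,c]$ and their bodies avoid a fixed neighborhood of $E$. We can then take $m_0=1-c$.

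For a small dyadic number $\varepsilon$, let $S$ be the union of the faces of the closed dyadic cubes of side $\varepsilon$ that meet $E$. Let $\cS$ consist of the Whitney tiles of these faces. A Whitney tile $R$ is at distance at least $10\ell(R)$ from every other face, so (S1) holds. If $u\in\cU$ vanishes on $S$, then it vanishes on the cubes, and hence on $E$. The two bounds above therefore apply to every $u$ in (S2).

For each face $P$, choose a point $X_P\in E$ in an adjacent cube, and put $B_P=B(X_P,C_0\varepsilon)$ with $C_0=C_0(n)$ large. By Lemma \ref{l:mass}(2), $u\lesssim\varepsilon^{2-n}\nu(B_P)$ within distance $2\varepsilon$ of $P$. Lemma \ref{l:whitney} then supplies numbers $m_\pm(R)$ satisfying (S2). Since the balls $B_P$ have bounded overlap, the sum in (S3) is at most
\begin{equation}\label{e:final}
(1-c)\ell_0^{-q\beta}+C_1\int\Big(\frac{\nu(B(X,2C_0\varepsilon))}{\varepsilon^\alpha}\Big)^q\,d\nu(X),
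\end{equation}
where $C_1$ is independent of $\varepsilon$ and of $q\leq1/4$.

Take $q=a/\log(1/\varepsilon)$, with $a>0$ fixed. As $\varepsilon\to0$, the integrand in \eqref{e:final} stays bounded and tends to $e^{-a(s-\alpha)}$ almost everywhere. So \eqref{e:final} tends to
\[
1-c+C_1\nu(E)e^{-a(s-\alpha)},
\]
which is less than $1$ when $a$ is large. For such $a$ and small $\varepsilon$, (S3) holds, and $S$ is a screen with exponent $\beta$. This proves Theorem II. Since Lemma I shows that no exponent of a screen exceeds $w_n$, it also proves Corollary III.

\end{document}
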